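\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Monotonicity from Cauchy's theorem]{Monotonicity of the sandwiched R\'enyi entropy from Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the sandwiched R\'enyi entropy of every order $\alpha\geq 1/2$ is monotone under positive, trace preserving maps by integrating one explicit function around a half-annulus. The calculation is the same for $\alpha<1$ and $\alpha>1$, and it gives the deficit in the inequality exactly.
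\end{abstract}

\maketitle

The sandwiched R\'enyi entropy was introduced by M\"uller-Lennert et al.\ \cite{MuLe} and by Wilde, Winter and Yang \cite{WWY}. Frank and Lieb \cite{FL} proved that it decreases under quantum operations for all orders $\alpha\geq1/2$. The purpose of this note is to derive their theorem from Cauchy's integral theorem and the fact that $\tr AB\geq0$ for $A,B\geq0$.

For non-negative operators $\rho\neq0$ and $\sigma$, and for $\alpha\in[1/2,1)\cup(1,\infty)$, put $s=1-1/\alpha$ and
$$
Q_\alpha(\rho\|\sigma)=\tr\left(\sigma^{-s/2}\rho\,\sigma^{-s/2}\right)^\alpha,
\qquad
D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\frac{Q_\alpha(\rho\|\sigma)}{\tr\rho}\,.
$$
The two remaining orders are
$$
D_1(\rho\|\sigma)=\frac{\tr\rho(\log\rho-\log\sigma)}{\tr\rho}\,,
\qquad
D_\infty(\rho\|\sigma)=\log\inf\{\lambda:\rho\leq\lambda\sigma\}\,.
$$
If $\alpha\geq1$ and $\ker\sigma\not\subset\ker\rho$, these quantities are $+\infty$. Otherwise, functions of $\sigma$ are taken on its support. The operators may be matrices or trace class operators on a separable Hilbert space. We work with matrices and give the limiting argument for the general case at the end.

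We shall prove the following two theorems.

\begin{theorem}[Monotonicity]\label{main}
If $\E$ is a positive, trace preserving linear map and $1/2\leq\alpha\leq\infty$, then
$$
D_\alpha(\E(\rho)\|\E(\sigma))\leq D_\alpha(\rho\|\sigma)\,.
$$
\end{theorem}

\begin{theorem}[Joint convexity]\label{main2}
For $1/2\leq\alpha\leq1$ and $t>0$, the function $D_\alpha$ is convex on the set of pairs $(\rho,\sigma)$ with $\tr\rho=t$.
\end{theorem}

Both statements are known. For completely positive maps they are the main results of \cite{FL}, where they are deduced from the theorems of Lieb \cite{Li} and Ando \cite{An} by means of variational formulas, Stinespring's theorem and an average over unitaries. Wilde's unified proof \cite{Wi} (see also \cite{BST}) uses a variational formula, Stinespring's theorem, the Petz recovery map and the operator Jensen inequality for fractional powers. For $\alpha>1$ there is a proof by pinching and tensor powers \cite{MO}, and there is Beigi's proof \cite{Be} by Riesz--Thorin interpolation of weighted Schatten norms. M\"uller-Hermes and Reeb \cite{MR} extended the latter to positive maps with the help of the Russo--Dye theorem. Jen\v cov\'a \cite{Je} then reached $1/2\leq\alpha<1$ by adding a variational formula and Choi's inequality.

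None of these tools is needed below. What is new is the identity in Proposition~\ref{identity}, from which Theorem \ref{main} can be read off.

Our argument has several antecedents. Continuing powers of a matrix pencil into the upper half-plane is Epstein's idea \cite{Ep}, and Hiai \cite{Hi} showed that it is compatible with positive maps. These authors prove that certain trace functions are Pick functions and obtain concavity from Nevanlinna's representation. We use a function of the same kind but compute its boundary values, which also works for the negative exponents that occur when $\alpha<1$. The pairing \eqref{pair} comes from the weighted map in \cite{Be}. For numbers in place of matrices, our calculation is the contour integral proof of the arithmetic--geometric mean inequality by Qi, Zhang and Li \cite{QZL}. Finally, the counterpart of our identity for $\alpha=1$ is a consequence of Frenkel's formula \cite{Fr}, for which a short proof was recently given in \cite{YG}; see Remark \ref{rem}.

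\bigskip

To state the identity, let $1/2<\alpha<\infty$, $\alpha\neq1$, so that $0<|s|<1$ and $1-s=1/\alpha$. Let $\E$ be as in Theorem \ref{main}, and assume that $\rho$, $\sigma$, $\E(\rho)$ and $\tau=\E(\sigma)$ are positive definite matrices. The two traces to be compared are those of
$$
X=\left(\sigma^{-s/2}\rho\,\sigma^{-s/2}\right)^\alpha
\qquad\text{and}\qquad
Y=\left(\tau^{-s/2}\E(\rho)\,\tau^{-s/2}\right)^\alpha .
$$
The bilinear pairing
\begin{equation}\label{pair}
\langle B,A\rangle=\tr\tau^{-s/2}B\,\tau^{-s/2}\,\E\big(\sigma^{s/2}A\,\sigma^{s/2}\big)
\end{equation}
is non-negative for $A,B\geq0$, because $\E$ is positive. For Hermitian $H$ we write $H=H_+-H_-$ for the decomposition into positive and negative parts, and we take powers of $H_\pm$ on their supports.

\begin{proposition}\label{identity}
Under these assumptions,
$$
Q_\alpha(\rho\|\sigma)-Q_\alpha(\E(\rho)\|\E(\sigma))
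=\frac\alpha\pi\,\sin\Big(\frac\pi\alpha\Big)\int_0^\infty W(u)\,\frac{du}u\,,
$$
where
$$
W(u)=\big\langle(Y-u\tau)_-^s,(X-u\sigma)_+^{1-s}\big\rangle
+\big\langle(Y-u\tau)_+^s,(X-u\sigma)_-^{1-s}\big\rangle\geq0\,.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} for matrices, given Proposition \ref{identity}]
The case $\alpha=\infty$ holds because $\rho\leq\lambda\sigma$ implies $\E(\rho)\leq\lambda\E(\sigma)$. Let $\alpha<\infty$, and suppose first that all four matrices are positive definite. For $\alpha>1/2$ the factor $\sin(\pi/\alpha)$ has the sign of $\alpha-1$. Since $\tr\E(\rho)=\tr\rho$, the proposition gives the theorem for $\alpha\neq1/2,1$, and these two values follow by continuity in $\alpha$.

Now consider general matrices. We may assume $\sigma>0$. For $\alpha<1$ this is because $Q_\alpha$ is continuous. For $\alpha\geq1$ there is nothing to prove unless $\ker\sigma\subset\ker\rho$, and then we discard $\ker\sigma$. Every $A\geq0$ is now bounded by a multiple of $\sigma$, so $\E(A)$ vanishes on $\ker\E(\sigma)$, and we discard this subspace too. Finally, we apply the positive definite case to $(\rho+\delta\sigma,\sigma)$ and let $\delta\downarrow0$.
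\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} given Theorem \ref{main}]
We use the standard block matrix argument. Let $\alpha<1$ and $0<\lambda<1$. Apply Theorem \ref{main} to $\lambda\rho_1\oplus(1-\lambda)\rho_2$, to $\lambda\sigma_1\oplus(1-\lambda)\sigma_2$ and to the map that adds the two diagonal blocks. Since $Q_\alpha$ is additive on direct sums and homogeneous of degree one, this shows that $Q_\alpha$ is jointly concave. The claim follows because $x\mapsto(\alpha-1)^{-1}\log x$ is decreasing and convex. For $\alpha=1$, let $\alpha\uparrow1$.
\end{proof}

Proposition \ref{identity} will come from the function
$$
F(z)=\big\langle(Y+z\tau)^s,(X+z\sigma)^{1-s}\big\rangle\,,\qquad\im z\geq0\,.
$$
Here the powers are defined by the holomorphic functional calculus, with the branch $-\pi/2<\arg<3\pi/2$. Both pencils have non-negative imaginary part, so their eigenvalues lie in the closed upper half-plane and can meet the cut only at $0$. Hence $F$ is holomorphic near each $z$ with $\im z\geq0$, except at the zeros of $\det(X+z\sigma)\det(Y+z\tau)$. These form a finite set $N\subset(-\infty,0)$.

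We need two facts about $F$. The first describes it at the origin, at infinity and on the real axis.

\begin{lemma}\label{values}
The function $F$ has the following properties.
\begin{enumerate}
\item[(a)] $F(0)=\tr Y$.
\item[(b)] $F(z)=z\tr\sigma+s\tr Y+(1-s)\tr X+O(|z|^{-1})$ as $|z|\to\infty$.
\item[(c)] $\im F(u)=0$ and $\im F(-u)=\sin(\pi s)\,W(u)$ for $u>0$ with $-u\notin N$.
\end{enumerate}
\end{lemma}

The second says that the points of $N$ do not affect Cauchy's theorem. This is where the condition $s>-1$, that is, $\alpha>1/2$, is used.

\begin{lemma}\label{cauchy}
Let $0<r<R$ with $N\subset(-R,-r)$, and let $\Gamma$ be the boundary of the half-annulus $\{r<|z|<R,\ \im z>0\}$. Then $F$ is integrable on $\Gamma$ and $\oint_\Gamma F(z)\,dz/z=0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{identity} given Lemmas \ref{values} and \ref{cauchy}]
Taking the imaginary part of $\oint_\Gamma F(z)\,dz/z=0$ and using (c), we find
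$$
\int_0^\pi\re F(Re^{i\theta})\,d\theta-\int_0^\pi\re F(re^{i\theta})\,d\theta
=\sin(\pi s)\int_r^RW(u)\,\frac{du}u\,.
$$
Let $r\to0$ and $R\to\infty$. By (a), (b) and $\int_0^\pi\cos\theta\,d\theta=0$, the left side tends to
$$
\pi\big(s\tr Y+(1-s)\tr X\big)-\pi\tr Y=\frac\pi\alpha\,(\tr X-\tr Y)\,.
$$
Since $\sin(\pi s)=\sin(\pi/\alpha)$, this is the asserted identity.
\end{proof}

Both lemmas are verified directly.

\begin{proof}[Proof of Lemma \ref{values}]
(a) We have $\sigma^{s/2}X^{1-s}\sigma^{s/2}=\rho$ and $\tau^{-s/2}\E(\rho)\tau^{-s/2}=Y^{1-s}$. Therefore $F(0)=\tr Y^sY^{1-s}$.

(b) For large $|z|$ we have $F(z)=zG(1/z)$, where
$$
G(w)=\big\langle(\tau+wY)^s,(\sigma+wX)^{1-s}\big\rangle
$$
is holomorphic near $w=0$. Because $\E(\sigma)=\tau$ and $\E$ preserves the trace,
$$
\langle B,\sigma^{1-s}\rangle=\tr\tau^{1-s}B
\qquad\text{and}\qquad
\langle\tau^s,A\rangle=\tr\sigma^sA\,.
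$$
Thus $G(0)=\tr\sigma$ and, by the product rule,
$$
G'(0)=\frac d{dw}\Big|_{w=0}\Big(\tr\tau^{1-s}(\tau+wY)^s+\tr\sigma^s(\sigma+wX)^{1-s}\Big)
=s\tr Y+(1-s)\tr X\,.
$$
In the last step we used that, in an eigenbasis of $\sigma$, the diagonal entries of $\frac d{dw}|_{w=0}(\sigma+wX)^p$ are $p\,\sigma_{jj}^{p-1}X_{jj}$, and likewise for $\tau$ and $Y$.

(c) The number $F(u)$ is a pairing of two positive matrices, so it is real. At $z=-u$ the matrices $H=Y-u\tau$ and $K=X-u\sigma$ are Hermitian and invertible, and
$$
F(-u)=\big\langle H_+^s+e^{i\pi s}H_-^s\,,\ K_+^{1-s}+e^{i\pi(1-s)}K_-^{1-s}\big\rangle\,.
$$
On expanding, we get four non-negative numbers multiplied by the phases $1$, $e^{i\pi}$, $e^{i\pi s}$ and $e^{i\pi(1-s)}$. The first two phases are real, and the last two both have imaginary part $\sin(\pi s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cauchy}]
For $0<\epsilon\leq1$, define $F_\epsilon$ like $F$, but with $i\epsilon$ times the identity added to both pencils. It is holomorphic near the closed upper half-plane, so $\oint_\Gamma F_\epsilon(z)\,dz/z=0$. As $\epsilon\downarrow0$, we have $F_\epsilon\to F$ uniformly on the two semicircles and pointwise on the rest of $\Gamma\setminus N$.

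For real $x$, the matrices $X+x\sigma+i\epsilon$ and $Y+x\tau+i\epsilon$ are normal, so their powers with positive exponents are uniformly bounded on $[-R,R]$. If $s<0$, then
$$
\|(Y+x\tau+i\epsilon)^s\|\leq\|(Y+x\tau)^{-1}\|^{|s|}\leq\|\tau^{-1}\|^{|s|}\dist(x,N)^{-|s|}\,,
$$
because $Y+x\tau=\tau^{1/2}(\tau^{-1/2}Y\tau^{-1/2}+x)\tau^{1/2}$. This bound is integrable since $|s|<1$, and the lemma follows by dominated convergence.
\end{proof}

This finishes the proof for matrices. We now supply the routine passage to infinite dimensions. There, for $\alpha>1$, the expression $\sigma^{-s/2}\rho\,\sigma^{-s/2}$ is read as a quadratic form on the span of the eigenvectors of $\sigma$, and $Q_\alpha=\infty$ if this form is unbounded.

\begin{proof}[Proof of Theorem \ref{main} for trace class operators]
The argument for $\alpha=\infty$ is unchanged. Let $\alpha\neq1,\infty$. Let $P_n$ and $\Pi_m$ project onto the first $n$ and $m$ vectors of orthonormal eigenbases of $\sigma$ and $\E(\sigma)$, respectively, and put $\rho_n=P_n\rho P_n$ and $\sigma_n=P_n\sigma P_n$. By the min-max principle,
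\begin{align*}
Q_\alpha(\rho_n\|\sigma_n)&\uparrow Q_\alpha(\rho\|\sigma)\,,\\
Q_\alpha(\Pi_m\E(\rho)\Pi_m\|\Pi_m\E(\sigma)\Pi_m)&\uparrow Q_\alpha(\E(\rho)\|\E(\sigma))\,.
\end{align*}
The map
$$
\E_m(A)=\Pi_m\E(A)\Pi_m\oplus\tr\big((1-\Pi_m)\E(A)\big)
$$
is positive and trace preserving, hence continuous in trace norm, and its values are matrices. Apply the matrix case to $\rho_n$, $\sigma_n$ and $\E_m$, and let $n\to\infty$.

On pairs of matrices, $Q_\alpha$ is continuous for $\alpha<1$. For $\alpha>1$ it is lower semicontinuous, being the supremum of the continuous functions $(A,B)\mapsto Q_\alpha(A\|B+\delta)$ over $\delta>0$. We conclude that $Q_\alpha(\E_m(\rho)\|\E_m(\sigma))$ is at least $Q_\alpha(\rho\|\sigma)$ if $\alpha<1$, and at most $Q_\alpha(\rho\|\sigma)$ if $\alpha>1$. The contribution of the one-dimensional summand tends to zero as $m\to\infty$ if $\alpha<1$, and it is non-negative and can be dropped if $\alpha>1$. Letting $m\to\infty$ proves the claim.

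The case $\alpha=1$ follows because $D_1(\rho\|\sigma)=\lim_{\alpha\uparrow1}D_\alpha(\rho\|\sigma)$ also holds for trace class operators; see \cite{BST} or \cite[Section 3.1]{Je}.
\end{proof}

\begin{remark}\label{rem}
The relation between $X$ and $Y$ was used only to evaluate $F(0)$. For arbitrary positive definite $X$ and $Y$, the same proof gives a Young inequality with remainder,
$$
s\tr Y+(1-s)\tr X-\langle Y^s,X^{1-s}\rangle=\frac{\sin(\pi s)}\pi\int_0^\infty W(u)\,\frac{du}u\,,\qquad 0<|s|<1\,.
$$
We also note that for $s=0$, $X=\rho$ and $Y=\E(\rho)$, the definition of $W$ reduces, for $-u\notin N$, to
$$
W(u)=\tr(\rho-u\sigma)_+-\tr\big(\E(\rho)-u\E(\sigma)\big)_+\,.
$$
By Frenkel's formula \cite{Fr}, the integral of this function against $du/u$ is the decrease of $\tr\rho(\log\rho-\log\sigma)$ under $\E$. Proposition \ref{identity} is thus an extension of that identity to the sandwiched R\'enyi entropies.
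\end{remark}

\end{document}
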